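\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\symVP}{\mathsf{symVP}}
\newcommand{\symVAC}{\mathsf{symVAC}}
\DeclareMathOperator{\fw}{fw}
\DeclareMathOperator{\supp}{sup}
\DeclareMathOperator{\Sym}{Sym}

\title{Tight Depth Hierarchies for\\ Symmetric Algebraic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Symmetric algebraic circuits are a restricted model of computation in which strong unconditional lower bounds can be proved. Dawar, Dwivedi, Pago and Seppelt recently gave a depth hierarchy for this model: for fixed $\Delta$, some polynomials in an $n\times n$ matrix of variables have polynomial-size symmetric circuits of depth $2\Delta+3$ but need size $n^{\Omega(\log n)}$ at depth $\Delta$.

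We show that a single additional layer already yields a much larger gap. For $3\le\Delta\le\log_4 n$, we give an explicit polynomial of degree below $n$ that has symmetric circuits of depth $\Delta+1$ and size $O(\Delta n^5)$, and needs orbit size $n^{\Omega(n^{1/(\Delta-1)})}$ at depth $\Delta$. For polynomials of this degree the bound is optimal. Indeed, we prove that symmetric circuits of polynomial orbit size for a polynomial of degree $d$ can be flattened to depth $\Delta$ and orbit size $n^{O(d^{1/(\Delta-1)})}$. This answers a question of the same authors on reduction to depths three and four. Finally, with polynomials of high degree, we separate depth $\Delta$ from depth $\Delta+1$ for every $\Delta=o(n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

An algebraic circuit builds a polynomial from variables and field constants using sum and product gates. A basic question about circuits is how much size one extra layer of gates can save. For Boolean circuits of constant depth, Sipser \cite{Sip83} and H\aa stad \cite{Has86} showed that the saving can be exponential in a power of the input length. For algebraic circuits of constant depth, Limaye, Srinivasan and Tavenas \cite{LST21} proved a super-polynomial saving. Larger gaps are known in restricted models, such as monotone circuits \cite{BCCD25}.

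The restriction we study is symmetry. Let $\Sym_n\times\Sym_n$ permute the rows and columns of a matrix of variables $(x_{ij})$. A circuit is \emph{matrix-symmetric} if each of these permutations extends to an automorphism of the circuit. Its \emph{orbit size} is the size of the largest orbit of gates, which is a lower bound on its size. Dawar and Wilsenach \cite{DW20} proved that the permanent needs exponential orbit size. Subsequent work \cite{DaPS26,DwPS26} described the polynomials of small orbit size in terms of homomorphism counts. The families of polynomial orbit size form the class $\symVP$.

The role of depth in this model was studied by Dawar, Dwivedi, Pago and Seppelt \cite{DDPS26}. They exhibit a polynomial with matrix-symmetric circuits of depth $2\Delta+3$ and size $O(n^{\Delta+2})$ that needs orbit size $n^{\log_2 n-\Delta\log_2\log_2 n-3}$ at depth $\Delta$. In terms of \emph{support depth}, a measure that counts only certain wires (Section~\ref{sec:supports}), this separates $\Delta$ from $\Delta+1$. To our knowledge it is the strongest hierarchy of its kind. However, the gap is only quasi-polynomial, the two ordinary depths differ by a factor of two, and the upper bound is polynomial only for constant $\Delta$. We remove all three limitations.

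\subsection{Results}

Our main result separates consecutive depths by a stretched-exponential gap.

\begin{theorem}\label{thm:main}
Let $3\le\Delta\le\log_4 n$. There is an explicit polynomial $p$ of degree less than $n/2$ such that
\begin{enumerate}
\item every matrix-symmetric circuit of depth $\le\Delta$ computing $p$ has orbit size, and hence size, at least $n^{\frac17 n^{1/(\Delta-1)}}$;
\item $p$ has a matrix-symmetric circuit of depth $\Delta+1$, orbit size $\le n^2$ and size $O(\Delta n^5)$.
\end{enumerate}
For $\Delta=2$ and $n\ge20$, the same holds with the lower bound $2^{n/2-4}$.
\end{theorem}

The precise statement is Theorem~\ref{thm:small}. It also covers support depth, where the gap between $\Delta$ and $\Delta+1$ becomes $2^{\Omega(n)}$ for $\Delta=1$ and $n^{\Omega(n^{1/\Delta})}$ for fixed $\Delta\ge2$. The same lower bounds hold for the very polynomial used in \cite{DDPS26}; see Corollary~\ref{cor:their-tree}.

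\paragraph{Depth reduction.}
It is asked in \cite[Section~1.3]{DDPS26} whether symmetric circuits can be reduced to depth three or four, and at what cost in orbit size. We answer this for every depth.

\begin{theorem}\label{thm:main-reduction}
Let $(p_n)\in\symVP$ have degree at most $d=d(n)\ge1$, and let $\Delta=\Delta(n)\ge2$. Then $p_n$ has matrix-symmetric circuits of depth $\le\Delta$ and orbit size $n^{O(d^{1/(\Delta-1)})}$.
\end{theorem}

Hence Theorem~\ref{thm:main} is optimal for $\Delta\ge3$ among polynomials of degree $O(n)$, up to the constant $\frac17$. Conversely, Theorem~\ref{thm:main-reduction} is optimal for $\Delta\ge3$ and $d\le n/2$. The cost of depth three is thus $n^{\Theta(\sqrt d)}$ and that of depth four is $n^{\Theta(d^{1/3})}$. Along the way we show that support depth $\Delta$ can be simulated in depth $\Delta+2$, improving the bound $2\Delta+2$ of \cite[Corollary~3.6]{DDPS26}.

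\paragraph{Beyond logarithmic depth.}
The gap in Theorem~\ref{thm:main} is super-polynomial for all $\Delta=o(\log n)$. Polynomials of polynomial degree cannot go further, since for them depth $O(\log n)$ always suffices \cite[Section~4]{DDPS26}. With polynomials of higher degree, the hierarchy remains strict almost up to linear depth.

\begin{theorem}\label{thm:main-large}
Let $2\le\Delta=\Delta(n)=o(n)$. There is an explicit family of polynomials that has matrix-symmetric circuits of depth $\Delta+1$ and size $O(\Delta n^3)$, and needs orbit size $n^{(1-o(1))\log_2(n/\Delta)}$ at depth $\Delta$.
\end{theorem}

In this regime, \cite{DDPS26} separates support depth $O(\log^m n)$ from $O(\log^{m+1}n)$, using lower bounds for the Weisfeiler--Leman algorithm \cite{GLN25}. Our theorem refines this to single layers and does not need those bounds.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
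\toprule
 & range of $\Delta$ & polynomial size at depth & orbit size at depth $\Delta$\\
\midrule
\cite{DDPS26} & constant & $2\Delta+3$ & $n^{\Omega(\log n)}$\\
Theorem~\ref{thm:main} & $3\le\Delta\le\log_4 n$ & $\Delta+1$ & $n^{\Theta(n^{1/(\Delta-1)})}$\\
Theorem~\ref{thm:main-large} & $2\le\Delta=o(n)$ & $\Delta+1$ & $n^{\Omega(\log(n/\Delta))}$\\
\bottomrule
\end{tabular}
\caption{Depth hierarchies for matrix-symmetric circuits.}
\end{table}

\paragraph{Comparison with other models.}
Bhargav, Chen, Curticapean and Dwivedi \cite{BCCD25} prove a gap of $n^{\Omega(n^{1/\Delta})}$ between product depths $\Delta$ and $\Delta+1$ for \emph{monotone} circuits. We use their observation that full trees have no narrow shallow decompositions, but our circuits may cancel terms. He and Rossman \cite{HR23} prove size--depth trade-offs for invariant Boolean formulas. The depth-three case of Theorem~\ref{thm:main-reduction} is a symmetric counterpart of the chasm at depth three \cite{GKKS16,Tav15}.

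\subsection{Techniques}

We build on the theorem of \cite{DDPS26} that circuits of small orbit size and support depth compute linear combinations of homomorphism polynomials whose patterns have narrow, shallow tree decompositions. That theorem and the accompanying facts about supports are the only substantial results we import. They are stated in Section~\ref{sec:prelim}.

\paragraph{Characterisations.}
To separate ordinary depths we must account for every layer. On the one hand, the bottom layer of a symmetric circuit is weak. Modulo row sums, column sums and long products, it contributes nothing to the support depth (Theorem~\ref{thm:bottom}). This parallels the pruning of degree-one vertices in \cite{BCCD25}. On the other hand, all other layers can be fully used: a product layer followed by a sum layer processes two levels of a decomposition (Theorem~\ref{thm:layers}). Here we combine polarisation, which is also a step of \cite{GKKS16}, with Newton's identities and Ben-Or's interpolation formula \cite{SW01}.

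\paragraph{Separation.}
The lower bound of \cite{DDPS26} evaluates polynomials on Cai--F\"urer--Immerman (CFI) graphs \cite{CFI92}. These are exponentially large in the degree of the base graph, which is why the exponent is $\log n$. For Theorem~\ref{thm:main} we compare coefficients instead. Homomorphism polynomials are homogeneous, so those of degree at most $n$ inherit the classical linear independence of homomorphism counts \cite{Lov67,CDM17}. It then suffices to design a shallow circuit whose expansion contains one suitable tree.

For Theorem~\ref{thm:main-large} we do use a CFI-type construction. It is based on a layered system of parity equations, in the spirit of \cite{BN16,GLN25}. Any two equations share at most one variable, as in the thin systems of \cite{LV26}. The hard polynomial is a Sipser-like alternation of sums and products.

\subsection{Future work}

Our optimality statement depends on the degree. We do not know whether polynomials of degree $n^{\Omega(\Delta)}$ can give a gap of $2^{n^c}$ with $c>0$ independent of $\Delta$. We also have no upper bound matching Theorem~\ref{thm:main-large}, and no separation of consecutive depths beyond $o(n)$. Finally, Theorem~\ref{thm:main-reduction} controls the orbit size only, and a version for total size would be of interest.

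\section{Preliminaries}\label{sec:prelim}

Throughout, $\K$ is a field of characteristic zero and $\Gamma=\Sym_n\times\Sym_n$. The group $\Gamma$ acts on the variables $x_{ij}$, $i,j\in[n]$, and on the set $[n]\uplus[n]$ of row and column indices. Our conventions are those of \cite{DDPS26}.

\subsection{Circuits and expressions}

Gates have unbounded fan-in. Parallel wires are allowed, and wires carry no scalars. The \emph{size} of a circuit is its number of gates and wires. The \emph{height} of a gate is the largest number of wires on a path from it to an input, and the \emph{depth} is the height of the output gate.

An \emph{expression} is a variable, a constant, or an operation $+$ or $\times$ together with a finite non-empty multiset of expressions. The group $\Gamma$ acts on expressions by renaming variables. Every gate unfolds to an expression, and a circuit is \emph{reduced} if distinct gates unfold to distinct expressions. Merging the gates of a matrix-symmetric circuit that have the same expression gives a reduced matrix-symmetric circuit, and does not increase size, depth or orbit size \cite[Lemmas~2.3 and~2.4]{DDPS26}.

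We therefore identify reduced matrix-symmetric circuits with $\Gamma$-invariant expressions. The gates are the distinct subexpressions, and the unique automorphism extending $\gamma\in\Gamma$ is the renaming by $\gamma$.

We write $e_K$ for the elementary symmetric polynomials. Interpolating $\prod_j(\lambda+y_j)$ in $\lambda$ gives Ben-Or's formula: for $K\le N$ there are rationals $c_{K,\lambda}$, depending also on $N$, such that
\begin{equation}\label{eq:benor}
e_K(y_1,\dots,y_N)=\sum_{\lambda=0}^{N}c_{K,\lambda}\prod_{j=1}^N(\lambda+y_j).
\end{equation}

\subsection{Supports and support depth}\label{sec:supports}

Consider a reduced matrix-symmetric circuit. A set $S\subseteq[n]\uplus[n]$ \emph{supports} a gate $g$ if every $\gamma\in\Gamma$ that fixes $S$ pointwise fixes $g$. The circuit has \emph{support size} $\le k$ if every gate has a support of size $\le k$. Its orbit size is then at most $n^k$.

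If moreover $k<n/2$, then every gate $g$ has a least support $\supp(g)$, and $\supp(\gamma g)=\gamma\supp(g)$ \cite[Section~2.3]{DDPS26}. A wire from $g'$ into $g$ is \emph{support-changing} if $\supp(g')\not\subseteq\supp(g)$. The \emph{support depth} is the largest number of such wires on a path. For circuits of support size at least $n/2$, it is defined to be the depth. For a circuit that is not reduced, these notions refer to its reduction.

\subsection{Homomorphism polynomials and forestwidth}

A \emph{pattern} is a bipartite multigraph $F$ with a fixed left and right side. Degrees count parallel edges, and isomorphisms respect the sides. For a set $X$ of left and right vertices, $[n]^X$ denotes the set of maps sending left vertices to rows and right vertices to columns. The \emph{homomorphism polynomial} of $F$ is
\[
\hom_F=\sum_{u\in[n]^{V(F)}}\ \prod_{ab\in E(F)}x_{u(a),u(b)}.
\]
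It is homogeneous of degree $|E(F)|$. An isolated vertex only contributes a factor $n$.

For $h\ge1$, the \emph{$h$-forestwidth} $\fw_h(F)$ is the least $w\ge0$ such that $F$ has a rooted tree decomposition of depth $\le h$ with an empty root bag and bags of size $\le w+1$. The depth of a tree counts edges. Forestwidth does not increase when passing to a subgraph. Let $\FF_{h,k}$ be the linear span of all $\hom_F$ with $\fw_h(F)\le k-1$.

\begin{theorem}[{\cite[Theorems~2.6 and~3.5]{DDPS26}}]\label{thm:ddps}
Let $k\ge2$ and $h\ge1$.
\begin{enumerate}
\item If $n\ge\max\{20,3k+1\}$, then every reduced matrix-symmetric circuit of orbit size less than $\binom n{k+1}$ has support size $\le k$.
\item If $n\ge2k+1$, then $\FF_{h,k}$ is the set of polynomials computed by reduced matrix-symmetric circuits of support size $\le k$ and support depth $\le h$.
\end{enumerate}
\end{theorem}

Let $T_{h,k}$ be the full $k$-ary tree of depth $h$, with its root on the left.

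\begin{lemma}[{\cite[Theorem~17]{BCCD25}}]\label{lem:tree}
For $h\ge1$ and $k\ge2$, we have $\fw_h(T_{h,k})\ge k-1$.
\end{lemma}
\begin{proof}
Suppose that there is a decomposition as above with bags of size less than $k$. Since $T_{h,k}$ is connected, all its vertices occur at or below a single child $r$ of the root. For $h=1$, the bag of $r$ contains all $k+1$ vertices, a contradiction. For $h\ge2$, the bag of $r$ misses one of $k$ disjoint copies of $T_{h-1,k}$. Restricting the bags of the subtree at $r$ to this copy contradicts the statement for $h-1$.
\end{proof}

\section{Symmetric small-depth hierarchy}\label{sec:small}

Fix $k\ge3$. For rows $i$ and columns $j$, define $v^0_i=1$, $v^1_i=e_{2k}(x_{i1},\dots,x_{in})$, and
\[
u^t_j=\sum_{l=1}^n x_{lj}^2\,v^t_l,\qquad
v^{t+2}_i=e_{k(k+1)}\bigl(x_{i1}+u^t_1,\dots,x_{in}+u^t_n\bigr).
\]
Let $P_{h,k}=\sum_i v^h_i$. The following theorem is the precise form of Theorem~\ref{thm:main}.

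\begin{theorem}\label{thm:small}
Let $h\ge1$, $k\ge3$ and $n\ge\max\{20,4(k+1)^h\}$. Then $P_{h,k}$ has degree less than $2(k+1)^h$, and the following hold.
\begin{enumerate}
\item Every matrix-symmetric circuit for $P_{h,k}$ that has depth $\le h+1$ or support depth $\le h$ has orbit size at least $\binom nk$.
\item $P_{h,k}$ has a matrix-symmetric circuit of depth $\le h+2$, support depth $\le h+1$, orbit size $\le n^2$ and size $O(hn^5)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $h=\Delta-1$ and $k=\lfloor(n/4)^{1/h}\rfloor-1$. Then $k\ge3$ because $n\ge4^\Delta$. For $\Delta\ge3$ we have $k\le\sqrt n$ and $k\ge\frac35(k+2)\ge\frac3{10}n^{1/h}$. Hence $\binom nk\ge(n/k)^k\ge n^{k/2}\ge n^{\frac17n^{1/h}}$. For $\Delta=2$ we have $\binom nk\ge4^k\ge2^{n/2-4}$.
\end{proof}

The circuit for the second assertion of Theorem~\ref{thm:small} is given in Appendix~\ref{app:small}. The first assertion takes two steps. Section~\ref{sec:char} describes what circuits of depth $h+1$ can compute, and Section~\ref{sec:sep} shows that $P_{h,k}$ does not fit this description.

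\subsection{Characterisations}\label{sec:char}

Let $J_k$ be the ideal generated by the row sums $r_i=\sum_jx_{ij}$, the column sums $c_j=\sum_ix_{ij}$, and all products of $n-k$ distinct variables from a single row or a single column. Modulo this ideal, one layer of a circuit comes for free.

\begin{theorem}\label{thm:bottom}
Let $h\ge1$, $k\ge2$ and $n\ge\max\{20,3k+1\}$. Let $p$ be computed by a matrix-symmetric circuit $C$ of orbit size less than $\binom n{k+1}$.
\begin{enumerate}
\item If $C$ has support depth $\le h$, then $p\in\FF_{h,k}$.
\item If $C$ has depth $\le h+1$, then $p\in\FF_{h,k}+J_k$.
\end{enumerate}
\end{theorem}

For a gate $g$, let $R(g)$ be the set of rows and columns of the variables occurring in its expression. Call $g$ \emph{local} if $|R(g)|\le k$.

\begin{lemma}\label{lem:local}
Let $2\le k<n/2$, and let $C$ be a reduced matrix-symmetric circuit of support size $\le k$. If every path from the output to an input reaches a local gate after at most $h$ wires, then $C$ has support depth $\le h$.
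\end{lemma}
\begin{proof}
Let $g$ be local. The set $R(g)$ supports $g$, so $\supp(g)\subseteq R(g)$. Suppose that $i\in R(g)\setminus\supp(g)$, and transpose $i$ with an index on the same side outside $R(g)$. This fixes $\supp(g)$ pointwise, and hence fixes $g$, but it changes $R(g)$. This is impossible, so $\supp(g)=R(g)$.

Every child $g'$ of $g$ satisfies $R(g')\subseteq R(g)$ and is local too. Thus no wire below $g$ is support-changing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bottom}]
We may assume that $C$ is reduced. It has support size $\le k$ by Theorem~\ref{thm:ddps}(1), so the first assertion is Theorem~\ref{thm:ddps}(2).

For the second, we assign to every gate $g$ an expression $\tilde g$ whose polynomial is congruent to that of $g$ modulo $J_k$. For input gates, let $\tilde g=g$.

Let $g$ have height one, and let $A$ and $B$ be the sets of rows and columns in $\supp(g)$. The multiset of children of $g$ is invariant under all permutations of the rows outside $A$ and of the columns outside $B$.

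Suppose that $g$ is a product gate. If it has a child $x_{ij}$ with $j\notin B$, then all $x_{ij'}$ with $j'\notin B$ are children. These are at least $n-k$ variables from one row, so $g$ computes an element of $J_k$. The same holds if $i\notin A$. In these cases let $\tilde g=0$, and otherwise let $\tilde g=g$.

Suppose that $g$ is a sum gate. By invariance, it computes a linear combination of $1$, the variables $x_{ij}$ with $(i,j)\in A\times B$, and the left-hand sides of the following congruences modulo $J_k$:
\[
\sum_{j\notin B}x_{ij}\equiv-\sum_{j\in B}x_{ij}\ \ (i\in A),\qquad
\sum_{i\notin A}x_{ij}\equiv-\sum_{i\in A}x_{ij}\ \ (j\in B),\qquad
\sum_{i\notin A,\,j\notin B}x_{ij}\equiv\sum_{i\in A,\,j\in B}x_{ij}.
\]
Substituting the right-hand sides gives an affine form in the variables indexed by $A\times B$. Let $\tilde g$ be this form written as a sum of monomials, or the constant $0$ if it vanishes.

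Finally, if $g$ has height at least two, let $\tilde g$ apply the operation of $g$ to the expressions assigned to its children.

Since $\supp(\gamma g)=\gamma\supp(g)$, the assignment $g\mapsto\tilde g$ commutes with $\Gamma$. The image of the output gate is therefore a reduced matrix-symmetric circuit $\tilde C$, and it computes some $q\equiv p\pmod{J_k}$. Each $\tilde g$ is supported by $\supp(g)$, and it is local if $g$ has height at most one. All remaining gates of $\tilde C$ lie below such local gates. Hence $\tilde C$ has support size $\le k$.

As $C$ has depth $\le h+1$, every path from the output of $\tilde C$ reaches, after at most $h$ wires, a gate $\tilde g$ with $g$ of height at most one. By Lemma~\ref{lem:local}, $\tilde C$ has support depth $\le h$. Theorem~\ref{thm:ddps}(2) gives $q\in\FF_{h,k}$.
\end{proof}

\subsection{Separation}\label{sec:sep}

Expansions into homomorphism polynomials are not unique in general \cite{DaPS26,DwPS26}. They are unique in low degree, and there the ideal $J_k$ only affects patterns with a vertex of degree one. The first part of the next lemma is the classical argument of \cite{Lov67}.

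\begin{lemma}\label{lem:coefficient}
Let $F$ be a pattern with $d\le n$ edges and no isolated vertices. Let $p$ be a linear combination of homomorphism polynomials.
\begin{enumerate}
\item The coefficient of $\hom_F$ is the same in all expansions of $p$ over pairwise non-isomorphic patterns without isolated vertices. We denote it by $[F]p$.
\item If $F$ has minimum degree at least two, $d<n-k$ and $p\in J_k$, then $[F]p=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By homogeneity, it suffices for the first part to show that the polynomials $\hom_G$ are linearly independent, where $G$ ranges over the patterns with $d$ edges and no isolated vertices. Given a non-trivial relation, choose a pattern $G$ in it with the most vertices. It has at most $d\le n$ vertices on each side, so there is an injective map in $[n]^{V(G)}$. If the resulting monomial occurs in $\hom_{G'}$, then $G$ arises from $G'$ by identifying vertices. Thus $G'\cong G$ or $G'$ has more vertices than $G$. The monomial therefore cannot cancel.

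For the second part, let $p_d$ be the homogeneous component of $p$ of degree $d$. The generators of $J_k$ are homogeneous and $d<n-k$. So $p_d$ is a linear combination of polynomials $r_im$ and $c_jm$, where $m$ is a monomial of degree $d-1$. Since $p_d$ is $\Gamma$-invariant, it is a linear combination of the orbit sums of these polynomials.

Consider $r_im$; the other case is symmetric. Let $H$ be the pattern whose edges are the variables of $m$ and whose vertices are their endpoints together with the row $i$. The orbit sum of $r_im$ is a multiple of
\[
\sum_{u\in[n]^{V(H)}\text{ injective}}r_{u(i)}\prod_{ab\in E(H)}x_{u(a),u(b)}.
\]
By M\"obius inversion, this is a linear combination of the corresponding sums over all maps for the quotients of $H$. Each such sum equals $\hom_G$, where $G$ is the quotient with a new vertex of degree one attached to the class of $i$. None of these patterns $G$ has an isolated vertex, and none is isomorphic to $F$.
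\end{proof}

It remains to find a suitable pattern in $P_{h,k}$. Let $F_0$ be a single left vertex, its root. Let $F_1$ consist of a left root joined to $k$ children by double edges. Let $F_{t+2}$ consist of a left root joined by single edges to $k$ children, each of which is joined by double edges to the roots of $k$ new copies of $F_t$. For $h\ge1$, the pattern $F_h$ has minimum degree at least two, and its underlying simple graph is $T_{h,k}$.

\begin{lemma}\label{lem:no-cancellation}
Under the hypotheses of Theorem~\ref{thm:small}, $P_{h,k}$ is a linear combination of homomorphism polynomials of patterns with fewer than $2(k+1)^h$ edges, and $[F_h]P_{h,k}\ne0$.
\end{lemma}
\begin{proof}
We expand $P_{h,k}$ and check that the sign of each term depends only on its pattern.

Let $F$ be a pattern with a root, in which no other vertex is isolated. Let $\langle F\rangle_i$ be the part of $\hom_F$ in which the root is mapped to $i$, multiplied by $-1$ for each right vertex other than the root. Gluing two patterns at their roots multiplies these polynomials. Call a family of polynomials indexed by $i$ \emph{positive} if it is given as a combination of families $\langle F\rangle$ with positive rational coefficients. We say that it \emph{contains} these patterns $F$.

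We show by induction that $v^t$ is positive and contains $F_t$. This is clear for $t=0$. Suppose that $v^t$ is positive. Then $u^t$ is positive, with a right root that is never isolated. For $m\ge1$, consider
\[
q_m:=-\sum_j(x_{ij}+u^t_j)^m=\sum_{a=0}^m\binom ma\Bigl(-\sum_jx_{ij}^a\,(u^t_j)^{m-a}\Bigr).
\]
The summation over $j$ turns the old root into a non-isolated right vertex, which accounts for the minus sign. So $q_m$ is positive.

For even $K$, the expansion of $e_K$ in power sums \cite[Section~I.2]{Mac95} reads
\[
e_K(x_{i1}+u^t_1,\dots,x_{in}+u^t_n)=\sum_{\mu\vdash K}z_\mu^{-1}\,q_{\mu_1}q_{\mu_2}\cdots,
\]
where the $z_\mu$ are positive integers. As $k(k+1)$ is even, $v^{t+2}$ is positive. It contains $F_{t+2}$: take the product $q_{k+1}^k$ and the term $a=1$ in each factor. The same argument with $u^t$ replaced by $0$ shows that $v^1$ is positive. It contains $F_1$, which comes from $q_2^k$.

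Now sum over $i$ and delete the root if it is isolated. Every pattern then appears with a coefficient whose sign is determined by the parity of its number of right vertices. Hence $F_h$ does not cancel.

The patterns contained in $v^t$ have at most $d_t$ edges, where $d_0=0$, $d_1=2k$ and $d_{t+2}=k(k+1)(d_t+2)$. Induction gives $d_t+2\le2(k+1)^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(1)]
Suppose that such a circuit has orbit size less than $\binom nk$. By Theorem~\ref{thm:bottom} with $k-1$ in place of $k$, there is $q\in\FF_{h,k-1}$ with $P_{h,k}-q\in J_{k-1}$. The pattern $F_h$ has fewer than $n/2\le n-(k-1)$ edges, so Lemma~\ref{lem:coefficient} gives $[F_h]P_{h,k}=[F_h]q$. The left-hand side is non-zero by Lemma~\ref{lem:no-cancellation}. The right-hand side is zero, because $\fw_h(F_h)\ge k-1$ by Lemma~\ref{lem:tree}.
\end{proof}

The method also applies to the polynomial of \cite[Theorem~3.1]{DDPS26}, although its degree is large.

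\begin{corollary}\label{cor:their-tree}
Let $h,k,n$ be as in Theorem~\ref{thm:small}. Every matrix-symmetric circuit of support depth $\le h$ computing $\hom_{T_{h,n}}$ has orbit size at least $\binom nk$.
\end{corollary}
\begin{proof}
Otherwise $\hom_{T_{h,n}}\in\FF_{h,k-1}$. The substitution $x_{ij}\mapsto x_{ij}+1$ sends $\hom_F$ to the sum of $\hom_{F'}$ over all spanning subgraphs $F'$ of $F$. It therefore preserves $\FF_{h,k-1}$. But the image of $\hom_{T_{h,n}}$ has a positive coefficient at $T_{h,k}$, which has at most $n$ edges. This contradicts Lemmas~\ref{lem:tree} and~\ref{lem:coefficient}(1).
\end{proof}

\section{Symmetric depth reduction}\label{sec:reduction}

The usual dynamic program for $\hom_F$ spends two layers on each level of a tree decomposition. We show that one layer per level is enough.

\begin{theorem}\label{thm:layers}
Let $h\ge0$ and $k\ge2$. Let $p$ be a linear combination of homomorphism polynomials of patterns that have a rooted tree decomposition of depth $\le h$ with bags of size $\le k$. Then $p$ is computed by a reduced matrix-symmetric circuit of depth $\le h+2$ and support size $\le k$.
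\end{theorem}

The root bag need not be empty here. Together with Theorem~\ref{thm:ddps}(2), we obtain the following.

\begin{corollary}\label{cor:support-depth}
Let $\Delta\ge1$ and $2\le k<n/2$. Every reduced matrix-symmetric circuit of support size $\le k$ and support depth $\le\Delta$ is equivalent to one of support size $\le k$ and depth $\le\Delta+2$.
\end{corollary}

\subsection{One layer per level}

Let $X$ and $Y$ be sets of at most $k$ pattern vertices. An \emph{$X$-family} $f$ assigns a polynomial $f(u)$ to each $u\in[n]^X$. For $s\ge1$, call $f$ an \emph{$s$-sum} if there are expressions $E(u)$ computing $f(u)$ such that
\begin{itemize}
\item $E(u)$ has height $\le s$ and its top gate is a sum,
\item $E(\gamma\circ u)=\gamma E(u)$ for all $\gamma\in\Gamma$, and
\item every subexpression of $E(u)$ has a support of size $\le k$.
\end{itemize}
Define \emph{$s$-products} in the same way, with a product gate on top. The second condition implies that $u(X)$ supports $E(u)$. For $u\in[n]^X$ and $w\in[n]^Y$, write $w\sim u$ if the two maps agree on $X\cap Y$.

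The following rules are immediate from the definitions.
\begin{enumerate}
\item[(a)] Constants and variables $u\mapsto x_{u(a),u(b)}$ are both $1$-sums and $1$-products, using gates of fan-in one.
\item[(b)] A sum of $s$-sums is an $s$-sum, and a product of $s$-products is an $s$-product, by merging the top gates. In particular, every polynomial over $\K$ in $s$-products is a sum of $s$-products.
\item[(c)] If the $Y$-family $f$ is an $s$-sum, then $u\mapsto\prod_{w\sim u}f(w)$ is an $(s+1)$-product. If $f$ is a sum of $s$-products, then $u\mapsto\sum_{w\sim u}f(w)$ is an $(s+1)$-sum.
\end{enumerate}
The saving comes from the next lemma, which performs a summation by means of product gates.

\begin{lemma}\label{lem:sum-by-products}
Let the $Y$-family $f$ be a product of $s$-sums. Then the $X$-family $u\mapsto\sum_{w\sim u}f(w)$ is a polynomial in $(s+1)$-products.
\end{lemma}
\begin{proof}
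Write $f=\sigma_1\cdots\sigma_m$ with $m\ge1$ and $s$-sums $\sigma_j$. By the polarisation identity
\[
m!\,\sigma_1\cdots\sigma_m=\sum_{\emptyset\ne I\subseteq[m]}(-1)^{m-|I|}\Bigl(\sum_{j\in I}\sigma_j\Bigr)^m
\]
and rule (b), we may assume that $f=\ell^m$ for an $s$-sum $\ell$.

Then $\sum_{w\sim u}f(w)$ is a power sum of the $N=n^{|Y\setminus X|}$ polynomials $\ell(w)$ with $w\sim u$. By Newton's identities, it is a polynomial in their elementary symmetric polynomials. By \eqref{eq:benor}, these are linear combinations of $\prod_{w\sim u}(\lambda+\ell(w))$ for $\lambda=0,\dots,N$. None of the coefficients depends on $u$. By rules (a)--(c), each of these products is an $(s+1)$-product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
Let $F$ be one of the patterns, with decomposition $(T,\beta)$ and root $r$. Assign every edge of $F$ to one node whose bag contains its endpoints. For a node $t$, define a $\beta(t)$-family by
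\[
R_t(u)=\prod_{ab\text{ assigned to }t}x_{u(a),u(b)}\prod_{c\text{ child of }t}S_c(u),
\qquad\text{where}\quad
S_c(u)=\sum_{w\in[n]^{\beta(c)},\ w\sim u}R_c(w).
\]
This is the standard recursion, and $\hom_F=\sum_uR_r(u)$.

We claim that $R_t$ is a sum of $(j+1)$-products whenever the subtree at $t$ has depth $\le j$. By rule (c), the claim implies that $S_t$ is a $(j+2)$-sum.

For $j=0$, the family $R_t$ is a monomial. Let $j\ge1$, and let $c$ be a child of $t$. Then $R_c$ is a product of variables and of families $S_{c'}$ for grandchildren $c'$ of $t$. The subtrees at these grandchildren have depth $\le j-2$. By induction, all factors of $R_c$ are therefore $j$-sums. Lemma~\ref{lem:sum-by-products} shows that $S_c$ is a polynomial in $(j+1)$-products. Hence so is $R_t$, and rule (b) proves the claim.

It follows that every scalar multiple of $\hom_F$ is an $(h+2)$-sum for $X=\emptyset$, and thus so is $p$. This is the required invariant expression.
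\end{proof}

\subsection{Reduction to every depth}

We combine Theorem~\ref{thm:layers} with a variant of the well-known balancing of tree decompositions \cite{Bod88}. The proof is in Appendix~\ref{app:reduction}.

\begin{lemma}\label{lem:balance}
Let $h\ge0$ and $N\ge2$. If a graph with at most $N$ vertices has a tree decomposition with bags of size $\le k$, then it has one of depth $\le h$ with bags of size $\le2k\lceil N^{1/(h+1)}\rceil$.
\end{lemma}

The next theorem implies Theorem~\ref{thm:main-reduction}, since polynomial orbit size gives constant support size by Theorem~\ref{thm:ddps}(1).

\begin{theorem}\label{thm:reduction}
Let $p$ have degree at most $d\ge1$, and let it be computed by a reduced matrix-symmetric circuit of support size $\le k$, where $2\le k<n/2$. For every $\Delta\ge2$, it is computed by a matrix-symmetric circuit of depth $\le\Delta$ and orbit size at most $n^{2k\lceil(2d)^{1/(\Delta-1)}\rceil}$.
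\end{theorem}
\begin{proof}
By Theorem~\ref{thm:ddps}(2), $p\in\FF_{h,k}$ for some $h$. As in \cite[Section~4]{DDPS26}, homogeneity lets us discard all patterns with more than $d$ edges. After deleting isolated vertices, the remaining patterns have at most $2d$ vertices. Apply Lemma~\ref{lem:balance} and Theorem~\ref{thm:layers} with depth $\Delta-2$.
\end{proof}

The upper and lower bounds now meet.

\begin{corollary}\label{cor:tight}
Let $\Delta\ge3$ and $2\cdot4^{\Delta-1}\le d\le n/2$. There is a polynomial of degree less than $d$ that has a matrix-symmetric circuit of depth $\Delta+1$ and size $O(\Delta n^5)$, and whose least orbit size at depth $\Delta$ is $n^{\Theta(d^{1/(\Delta-1)})}$. The implied constants are absolute.
\end{corollary}
\begin{proof}
Take $P_{\Delta-1,k}$ with $k=\lfloor(d/2)^{1/(\Delta-1)}\rfloor-1\ge3$. Theorem~\ref{thm:small} gives the circuit and the lower bound $\binom nk\ge n^{k/2}$. That circuit has support size $\le2$ (Appendix~\ref{app:small}), so Theorem~\ref{thm:reduction} gives the upper bound.
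\end{proof}

For smaller $d$, the bound of Theorem~\ref{thm:main-reduction} is polynomial, and hence trivially optimal.

\section{Symmetric sublinear-depth hierarchy}\label{sec:large}

The polynomials in this section test which player wins a game on a weighted graph. Let
\[
\bar\rho(x)=(x-1)^2(x+1)^2,\qquad
\rho_m(x)=\prod_{z\in\{-3,\dots,3\},\ |z|\ne m}(x-z)^2\qquad(m=2,3).
\]
On $\{-3,\dots,3\}$ these polynomials are non-negative. There, $\bar\rho$ vanishes exactly at $\pm1$, and $\rho_m$ is positive exactly at $\pm m$. Define
\[
g^0_i=1,\qquad g^1_i=\prod_j\bar\rho(x_{ij}),\qquad
g^{t+2}_i=\prod_j\Bigl(\bar\rho(x_{ij})+\sum_l\rho_2(x_{lj})\,g^t_l\Bigr),
\]
and let $Q_h=\sum_{i,j}\rho_3(x_{ij})\,g^h_i$.

\begin{theorem}\label{thm:large}
Let $h\ge1$, $k\ge2$ and $n\ge16(h+1)k^22^k$.
\begin{enumerate}
\item Every matrix-symmetric circuit for $Q_h$ that has depth $\le h+1$ or support depth $\le h$ has orbit size at least $\binom n{k+1}$.
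\item $Q_h$ has a matrix-symmetric circuit of depth $\le h+2$, support depth $\le h+1$, orbit size $\le n^2$ and size $O(hn^3)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main-large} follows by taking $h=\Delta-1$ and the largest admissible $k$, which is $(1-o(1))\log_2(n/\Delta)$. The choices $h=\lceil\log^{m+1}n\rceil$ and $h=\lceil\sqrt n\rceil$ recover the separations $\symVAC^m\subsetneq\symVAC^{m+1}$ and $\symVAC\subsetneq\symVP$ of \cite{DDPS26}, with witnesses of polynomial total size. Here $\symVAC^m$ is the class of polynomial orbit size and support depth $O(\log^mn)$, and $\symVAC$ is the union of these classes.

The circuit for the second assertion is given in Appendix~\ref{app:large}. For the first, we construct two matrices that $Q_h$ distinguishes and $\FF_{h,k}+J_k$ does not.

\subsection{The matrices}

Choose a prime $r$ with $k\le r<2k$, and let $\Omega=\mathbb F_r^2$. For $\omega=(\omega_1,\omega_2)\in\Omega$, let
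\[
L_\omega=\{(z,\omega_1z+\omega_2):z=0,\dots,k-1\}\subseteq\Omega.
\]
These sets have size $k$, and any two of them share at most one point.

For $b\in\{0,1\}$, consider the following system over $\mathbb F_2$ in unknowns $y_{t,\omega}$, where $t\in[h]$ and $\omega\in\Omega$. We call $t$ the \emph{level} of $y_{t,\omega}$.
\begin{align*}
&\text{Level }0:&&0=0,\\
&\text{Level }1:&&\textstyle\sum_{\nu\in L_{(0,0)}}y_{1,\nu}=b,\\
&\text{Level }t\ \ (2\le t\le h):&&\textstyle y_{t-1,\omega}+\sum_{\nu\in L_\omega}y_{t,\nu}=0&&(\omega\in\Omega),\\
&\text{Level }h+1:&&y_{h,\omega}=0&&(\omega\in\Omega).
\end{align*}
The \emph{tail} of an equation on level $t$ is the set of its unknowns of level $t$. Its \emph{head} is its unknown of level $t-1$, if there is one. Every unknown is the head of exactly one equation. Every equation contains at most one unknown from the tail of any other equation.

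A \emph{state} is a triple $(c,a,s)$, where $c$ is an equation, $a$ is an assignment to the unknowns of $c$ that satisfies it, and $s=\pm1$. There is a \emph{move} $(c,a,s)\to(c',a',s')$ if the head of $c'$ lies in the tail of $c$, and $a$ and $a'$ differ on it.

The states on odd levels index the rows of a matrix $M_b$, and those on even levels index its columns. For a row $i$ with sign $s$ and a column $j$ with sign $s'$, put
\[
(M_b)_{ij}=ss'\cdot\begin{cases}
1&\text{if }i\to j,\\
2&\text{if }j\to i,\\
3&\text{if $j$ is on level $0$ and $i$ is on level $1$},\\
0&\text{otherwise.}
\end{cases}
\]
Each level has at most $2r^22^k\le8k^22^k$ states, and each side has at most $h+1$ levels. So there are at most $n/2$ rows and at most $n/2$ columns. We pad $M_b$ with zeros to an $n\times n$ matrix.

Because of the signs, all row and column sums of $M_b$ vanish. Every row and column has at most $n/2<n-k$ non-zero entries. Hence every polynomial in $J_k$ vanishes at $M_0$ and at $M_1$.

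\subsection{Separation}

\begin{lemma}\label{lem:distinguish}
We have $Q_h(M_0)>0$ and $Q_h(M_1)=0$.
\end{lemma}
\begin{proof}
Call a state \emph{null} if its assignment vanishes on the tail. On levels at least two, every equation has a null state, and null states give the head the value $0$. Consequently,
\begin{equation}\label{eq:game}
\text{a state on a level in $[h]$ is null if and only if it has no move to a null state.}
\end{equation}

All $g^t_i$ take non-negative rational values at $M_b$. We claim that, for $0\le t\le h$ and a row $i$ on level $h+1-t$, we have $g^t_i>0$ if and only if $i$ is null.

All states on level $h+1$ are null, which settles $t=0$. For $t=1$, we have $g^1_i>0$ exactly if $i$ has no move, and \eqref{eq:game} applies.

For the inductive step, $g^{t+2}_i=0$ holds exactly if there is a move $i\to j$ with $\sum_l\rho_2(x_{lj})g^t_l=0$ at $M_b$. By induction, this sum vanishes exactly if $j$ has no move to a null state. By \eqref{eq:game}, this means that $j$ is null. Applying \eqref{eq:game} to $i$ proves the claim.

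Finally, $Q_h(M_b)$ is a positive combination of the values $g^h_i$ for the rows $i$ on level $1$. A null state exists on this level if and only if $b=0$.
\end{proof}

The next proof shifts homomorphisms by local solutions, as is customary for CFI graphs \cite{CFI92,Rob22}. The point is that replacing an entire bag advances the inconsistency by only one level.

\begin{lemma}\label{lem:indistinguishable}
If $\fw_h(F)\le k-1$, then $\hom_F(M_0)=\hom_F(M_1)$.
\end{lemma}
\begin{proof}
We may assume that $F$ has no isolated vertices, so that only maps into the states contribute. We group these maps by the equation $\psi(v)$ to which each vertex $v$ is sent, identifying corresponding equations of the two systems. Fix $\psi$. Let $(T,\beta)$ be a decomposition witnessing $\fw_h(F)\le k-1$.

Working from the root downwards, we choose for every node $z$ an assignment $\alpha_z$ to all unknowns such that
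\begin{enumerate}
\item[(i)] $\alpha_z$ satisfies the equations in $\psi(\beta(z))$ for $b=1$,
\item[(ii)] if $z$ has depth $\delta$, then $\alpha_z$ vanishes on all levels greater than $\delta$, and
\item[(iii)] if $z$ has parent $z'$, then $\alpha_z$ and $\alpha_{z'}$ agree on the unknowns of $\psi(\beta(z)\cap\beta(z'))$.
\end{enumerate}
At the root, whose bag is empty, take the zero assignment.

Let $z$ have depth $\delta\in[h]$ and parent $z'$. By (ii), $\alpha_{z'}$ vanishes on all levels at least $\delta$, so it satisfies all equations on levels greater than $\delta$. Thus every equation $c\in\psi(\beta(z))$ violated by $\alpha_{z'}$ has its level in $[\delta]$, and its tail has size $k$. There are at most $k-1$ other equations in $\psi(\beta(z))$, and each contains at most one unknown of this tail. Hence the tail has an unknown that occurs in none of them.

Flip one such unknown for each violated equation $c$, and call the result $\alpha_z$. Then (i) and (ii) hold. The equations in $\psi(\beta(z)\cap\beta(z'))$ were not violated, so they contain no flipped unknown. This gives (iii).

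For $v\in V(F)$, let $a_v$ be the restriction of $\alpha_z$ to the unknowns of $\psi(v)$, where $z$ is any node with $v\in\beta(z)$. These nodes form a subtree, so $a_v$ is well defined by (iii). Adjacent vertices $v$ and $v'$ share a bag, so $a_v$ and $a_{v'}$ agree on common unknowns.

Now replace the image $(\psi(v),a,s)$ of every vertex $v$ by $(\psi(v),a+a_v,s)$. By (i), this is a bijection from the maps over $\psi$ for $b=0$ to those for $b=1$. It preserves the matrix entry on every edge of $F$. Summing over $\psi$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(1)]
If such a circuit had orbit size less than $\binom n{k+1}$, then $Q_h\in\FF_{h,k}+J_k$ by Theorem~\ref{thm:bottom}. The ideal $J_k$ vanishes at both matrices, so Lemma~\ref{lem:indistinguishable} would give $Q_h(M_0)=Q_h(M_1)$. This contradicts Lemma~\ref{lem:distinguish}.
\end{proof}

\begin{thebibliography}{BCCD25}
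\addcontentsline{toc}{section}{References}

\bibitem[BCCD25]{BCCD25} C.~S. Bhargav, S. Chen, R. Curticapean and P. Dwivedi. Monotone bounded-depth complexity of homomorphism polynomials. arXiv:2505.22894, 2025.

\bibitem[BN16]{BN16} C. Berkholz and J. Nordstr\"om. Near-optimal lower bounds on quantifier depth and Weisfeiler--Leman refinement steps. LICS 2016. arXiv:1608.08704.

\bibitem[Bod88]{Bod88} H.~L. Bodlaender. NC-algorithms for graphs with small treewidth. WG 1988.

\bibitem[CDM17]{CDM17} R. Curticapean, H. Dell and D. Marx. Homomorphisms are a good basis for counting small subgraphs. STOC 2017.

\bibitem[CFI92]{CFI92} J.-Y. Cai, M. F\"urer and N. Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12, 1992.

\bibitem[DaPS26]{DaPS26} A. Dawar, B. Pago and T. Seppelt. Symmetric algebraic circuits and homomorphism polynomials. ITCS 2026. arXiv:2502.06740.

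\bibitem[DDPS26]{DDPS26} A. Dawar, P. Dwivedi, B. Pago and T. Seppelt. Depth hierarchies for symmetric algebraic circuits. arXiv:2611.23541, 2026.

\bibitem[DW20]{DW20} A. Dawar and G. Wilsenach. Symmetric arithmetic circuits. ICALP 2020. arXiv:2002.06451.

\bibitem[DwPS26]{DwPS26} P. Dwivedi, B. Pago and T. Seppelt. Lower bounds in algebraic complexity via symmetry and homomorphism polynomials. STOC 2026. arXiv:2601.09343.

\bibitem[GKKS16]{GKKS16} A. Gupta, P. Kamath, N. Kayal and R. Saptharishi. Arithmetic circuits: a chasm at depth 3. \emph{SIAM J. Comput.} 45, 2016.

\bibitem[GLN25]{GLN25} M. Grohe, M. Lichter and D. Neuen. The iteration number of the Weisfeiler--Leman algorithm. \emph{ACM Trans. Comput. Log.}, 2025. arXiv:2301.13317.

\bibitem[H\aa s86]{Has86} J. H\aa stad. Almost optimal lower bounds for small depth circuits. STOC 1986.

\bibitem[HR23]{HR23} W. He and B. Rossman. Symmetric formulas for products of permutations. ITCS 2023. arXiv:2211.15520.

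\bibitem[Lov67]{Lov67} L. Lov\'asz. Operations with structures. \emph{Acta Math. Acad. Sci. Hungar.} 18, 1967.

\bibitem[LST21]{LST21} N. Limaye, S. Srinivasan and S. Tavenas. Superpolynomial lower bounds against low-depth algebraic circuits. FOCS 2021.

\bibitem[LV26]{LV26} M. Lichter and H. Vinall-Smeeth. An almost-tight size lower bound for bounded treewidth homomorphism-distinguishability. arXiv:2611.03579, 2026.

\bibitem[Mac95]{Mac95} I.~G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Second edition, Oxford University Press, 1995.

\bibitem[Rob22]{Rob22} D.~E. Roberson. Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree. Preprint, 2022.

\bibitem[Sip83]{Sip83} M. Sipser. Borel sets and circuit complexity. STOC 1983.

\bibitem[SW01]{SW01} A. Shpilka and A. Wigderson. Depth-3 arithmetic circuits over fields of characteristic zero. \emph{Comput. Complexity} 10, 2001.

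\bibitem[Tav15]{Tav15} S. Tavenas. Improved bounds for reduction to depth 4 and depth 3. \emph{Inform. and Comput.} 240, 2015.

\end{thebibliography}

\appendix

\section{Material omitted in Section~\ref{sec:small}}\label{app:small}

\begin{proof}[Proof of Theorem~\ref{thm:small}(2)]
Let $K_1=2k$ and $K_t=k(k+1)$ for $t\ge2$. Then $K_t\le n$ for $t\le h$. Let $c_{K,\lambda}$ be as in \eqref{eq:benor} for $N=n$. For $i,j\in[n]$, $\lambda\in\{0,\dots,n\}$ and superscripts in $[h]$ of the same parity as $h$, define sum gates
\begin{align*}
s^1_{ij\lambda}&=\lambda+x_{ij},\\
s^2_{ij\lambda}&=\lambda+x_{ij}+\sum_l\bigl[x_{lj}\cdot x_{lj}\bigr],\\
s^{t+2}_{ij\lambda}&=\lambda+x_{ij}+\sum_{l,\mu}\Bigl[c_{K_t,\mu}\cdot x_{lj}\cdot x_{lj}\cdot\prod_ms^t_{lm\mu}\Bigr]\qquad(t\ge1).
\end{align*}
Each square bracket denotes a single product gate. By \eqref{eq:benor} and induction, $v^t_i=\sum_\lambda c_{K_t,\lambda}\prod_js^t_{ij\lambda}$. Hence the output gate
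\[
\sum_{i,\lambda}\Bigl[c_{K_h,\lambda}\cdot\prod_js^h_{ij\lambda}\Bigr]
\]
computes $P_{h,k}$.

The gate $s^t_{ij\lambda}$ has height $t$, so the depth is $h+2$. For each $t$ there are $O(n^3)$ gates of fan-in $O(n^2)$, so the size is $O(hn^5)$.

The output expression is $\Gamma$-invariant, and every gate is supported by at most one row and one column. So the reduced circuit has support size $\le2$ and orbit size $\le n^2$. Every gate of height at most one involves at most one variable and is therefore local. Every path from the output reaches such a gate after at most $h+1$ wires. By Lemma~\ref{lem:local}, the support depth is at most $h+1$.
\end{proof}

\section{Material omitted in Section~\ref{sec:reduction}}\label{app:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Put $b=\lceil N^{1/(h+1)}\rceil\ge2$, and let $(T,\beta)$ be the given decomposition. After contracting edges between nested bags, $T$ has at most $N$ nodes. It suffices to find a tree decomposition of the tree $T$ itself, of depth $\le h$ and with bags of size $\le2b$. Replacing each node $t$ in these bags by $\beta(t)$ then proves the lemma.

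For $U\subseteq V(T)$, let $\partial U$ be the set of neighbours of $U$ outside $U$. We prove the following by induction on $j$, and apply it to $U=V(T)$ and $j=h$.
\begin{quote}
If $U$ is connected, $|U|\le b^{j+1}$ and $|\partial U|\le2$, then $T[U\cup\partial U]$ has a tree decomposition of depth $\le j$, with bags of size $\le2b$, whose root bag contains $\partial U$.
\end{quote}
For $j=0$, a single bag of size at most $b+2\le2b$ suffices.

Let $j\ge1$ and root $T[U]$ arbitrarily. As long as more than $b^j$ nodes remain, mark a lowest node whose remaining subtree has more than $b^j$ nodes, and remove this subtree. At most $b-1$ nodes are marked. Deleting them from $U$ leaves components of size at most $b^j$.

Let $W$ consist of $\partial U$ and the marked nodes, so that $|W|\le b+1$. Let $Z$ consist of $W$ and all nodes of degree at least three in the smallest subtree containing $W$. There are at most $b-1$ nodes of the latter kind, so $|Z|\le2b$.

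Every component $U'$ of $U\setminus Z$ has at most $b^j$ nodes and satisfies $\partial U'\subseteq Z$. Moreover, $|\partial U'|\le2$. Otherwise the median of three nodes of $\partial U'$ would lie in $U'$ and have degree at least three in that subtree, contradicting $U'\cap Z=\emptyset$.

Take $Z$ as the root bag, and attach below it the decompositions of the trees $T[U'\cup\partial U']$ given by induction.
\end{proof}

\section{Material omitted in Section~\ref{sec:large}}\label{app:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}(2)]
We represent $g^t_i$ by a list of $O(n)$ gates of height $\le t$ whose product it is. For $t=0$ the list is empty. For $t=1$ it contains the sum gates $x_{ij}-1$ and $x_{ij}+1$ twice each, for all $j$.

For $t+2$, the list contains one sum gate for each $j$, computing $\bar\rho(x_{ij})+\sum_l\rho_2(x_{lj})g^t_l$. This gate has the following children:
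\begin{itemize}
\item a product gate for each monomial of $\bar\rho(x_{ij})$, including its coefficient;
\item for each $l$ and each monomial of $\rho_2(x_{lj})$, a product gate that multiplies this monomial with the list for $g^t_l$.
\end{itemize}
These children have height $\le t+1$, as required.

The output gate is built in the same way from the monomials of $\rho_3(x_{ij})$ and the lists for $g^h_i$. It has height $\le h+2$ and fan-in $O(n^2)$. Apart from it, there are $O(hn^2)$ gates of fan-in $O(n)$, so the size is $O(hn^3)$.

The output expression is $\Gamma$-invariant, every gate is supported by at most one row and one column, and every gate of height at most one involves at most one variable. The bounds on orbit size and support depth follow as in Appendix~\ref{app:small}.
\end{proof}

\end{document}
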